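# On Reconciling Unlabeled Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graph reconciliation, Alice and Bob hold unlabeled $n$-vertex graphs that differ in at most $k$ edges, and Alice sends one message from which Bob must recover her graph up to isomorphism. A message of $O(k\log n)$ bits suffices if Bob may spend $n^{O(k)}$ time, but polynomial-time protocols with short messages were known only for random graphs and shallow forests. We give polynomial-time protocols with $k^2\log^{O(1)}n$ bits for all planar graphs, and with $O(k\log^4 n)$ bits for all graphs of bounded treewidth. The main tool is a protocol for arbitrary graphs with numbered ports, which also covers maps on every surface.

## I. Introduction

Meshes, molecules and pointer structures are naturally described by graphs whose vertices have no identifiers. When two parties hold nearly equal copies of such an object, one would like to synchronize them at a cost that depends on the number of differences rather than on the size of the object.

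If the vertices carry common labels, Alice can send the syndrome of her adjacency vector. Without labels, it is natural to compute a canonical labeling first. However, one edit can change almost all canonical labels, and in a grid-like region nearby vertices cannot be told apart by their surroundings. Bob can instead try every set of $k$ edits against a fingerprint of Alice's graph, but this takes $n^{O(k)}$ time.

Our protocols let the graph name its own vertices. Alice grows a subtree in $O(\log n)$ rounds, and each vertex is named by its position in this subtree. The new branches are loop erasures of random walks that start on the subtree. We show that they shield every vertex from most later walks, so that few walks meet an edit, wherever the edits are. Bob can therefore predict each round from his own graph, and Alice only pays for correcting his predictions.

The model and results are stated in Section II, and earlier work is reviewed in Section III. Section IV contains the bounds on random walks, which Section V turns into a protocol for graphs with numbered ports. Section VI treats planar graphs and graphs of bounded treewidth. Open problems appear in Section VII.

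## II. Preliminaries

Two $n$-vertex graphs $G$ and $H$ are *at distance at most $k$* if their vertices can be identified so that at most $k$ pairs are adjacent in exactly one of them. We call these pairs *edits*. Alice holds $G$ and Bob holds $H$. Both know $n$ and $k\ge1$, but neither knows the identification. They share random coins that are independent of the inputs. In a *protocol*, Alice sends a single message, and Bob outputs a graph isomorphic to $G$.

**Theorem 1 (Main).** *There are protocols in which both parties run in time polynomial in $n$, the error probability is at most $1/n$, and the message has*

1. *$k^2\log^{O(1)}n$ bits, if $G$ and $H$ are planar;*
2. *$O(k\log^4n)$ bits, if $G$ and $H$ have treewidth at most a fixed constant $w$.*

**Remark 1.** For $k\le n/8$, even forests require $\Omega(k\log(n/k))$ bits. Let $H$ be a path on $\lceil n/2\rceil$ vertices together with isolated vertices. Attaching $k$ leaves to distinct path vertices at distance at least two from the ends gives at least $\frac12\binom{\lceil n/2\rceil-4}{k}$ non-isomorphic choices of $G$. Hence the second bound is optimal up to logarithmic factors.

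Fix a constant $d$. A *port graph* is a finite vertex set with $d$ involutions $s_1,\dots,s_d$, where $v$ is joined to $s_av$ by an edge with *letter* $a$. A starting vertex and a word over $[d]$ determine a walk. A *flag* of a 3-connected plane graph is a triple of a mutually incident vertex, edge and face. The flags form a connected port graph, the *flag graph*, whose three involutions change one coordinate each. The flag graph determines the plane graph.

**Definition 1.** A port graph $\Gamma$ is *$k$-covered* by a port graph $\Lambda$ if there are a set $F$ of at most $k$ edges of $\Gamma$ and a map $\iota:V(\Gamma)\to V(\Lambda)$ with two properties. First, $\iota$ is injective on each component of $\Gamma-F$. Second, $\iota(s_av)=s_a\iota(v)$ whenever the edge at $v$ with letter $a$ is not in $F$.

**Theorem 2.** *Let Alice hold a connected rooted port graph $\Gamma$, and let Bob hold a port graph $\Lambda$ that $k$-covers it, both with at most $N$ vertices. There is a polynomial-time protocol with $O(k^2\log^{10}N)$ bits in which Bob recovers $\Gamma$ and its root up to isomorphism, with probability at least $1-1/N$.*

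Inserting or deleting an edge of a map changes $O(1)$ edges of its flag graph. Thus Theorem 2 also applies to connected maps on arbitrary surfaces.

We use two standard tools. Evaluating a string as a polynomial at a random point gives a *fingerprint* of $O(\log M)$ bits, and $M^{O(1)}$ given strings of length $M^{O(1)}$ receive distinct fingerprints with high probability. Also, in a vector of $M$ entries with $\ell\ge\log M$ bits each, any $e$ erased entries can be recovered from $O(e\ell)$ Reed–Solomon check bits.

The next two lemmas are proved in Appendix A. Their protocols use one message and polynomial time, and fail with probability at most $M^{-c}$ for any desired constant $c$. Alice needs to know $M$ and $r$, but nothing else about Bob's data.

**Lemma 1.** *Alice holds a string, and Bob holds at most $M$ reference strings. All lengths and the alphabet size are at most $M$. Suppose Alice's string is a concatenation of at most $r$ pieces, each a single symbol or a substring of a reference string. Then it can be sent with $O(r\log^2M)$ bits.*

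**Lemma 2.** *Alice holds $A\subseteq[M]$, and Bob holds test sets $A_1,\dots,A_M\subseteq[M]$. Suppose that some index set $\mathcal I$, unknown to both, satisfies*
$$|\mathcal I|\le r,\qquad A\subseteq\bigcup_{i\in\mathcal I}A_i,\qquad \sum_{i\in\mathcal I}|A_i\setminus A|\le r .$$
*Then $A$ can be sent with $O(r\log^4M)$ bits.*

## III. Previous Work

Graph reconciliation was studied by Mitzenmacher and Morgan [1], whose work is the closest to ours. They treat general graphs without a bound on the running time, and point out that the problem is at least as hard as graph isomorphism. They give efficient protocols for random graphs, and for rooted forests of depth $\sigma$ with $k\sigma$ bits up to logarithmic factors. To our knowledge, no polynomial-time protocol with $\mathrm{poly}(k,\log n)$ bits was known for planar graphs, or even for forests of arbitrary depth. Planar isomorphism under edge changes was recently studied in [2], in a dynamic setting where the algorithm is told which edge changes.

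Several of our ingredients are known. Lemma 1 is the recursive hashing protocol of Irmak, Mihaylov and Suel [3]. Lemma 2 combines Littlestone's Winnow algorithm [4] with the sampler of Jowhari, Sağlam and Tardos [5]. In Section VI we order anonymous items by their own content and protect the ordered list with Reed–Solomon checks, as Sima, Raviv and Bruck do for sets of strings [6]. The doubling of error budgets in that section follows [7].

Adding terminals to reduce the congestion of random walks is a technique of Gao, Liu and Peng [8]. They add the most congested vertices, whereas our new terminals must be predictable by Bob. Lemma 3 is related to the theorem of Lyons, Peres and Schramm [9] that loop erasure retains a constant share of the probability of meeting an independent walk. Lemma 4 uses the standard decomposition of a walk into its loop erasure and independent loops [10].

## IV. Bounds on Loop-Erased Walks

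In this section $\Gamma$ is a connected port graph on a set $V$ of at most $N$ vertices, $N$ is a power of two, and $S\subseteq V$ is nonempty. We define a random enlargement $S'$ of $S$ and prove the two bounds on which the protocol rests.

### A. Sampling walks

A walk of length $t$ has *weight* $\mu=d^{-t}$, and the weight of a family of walks is the sum of their weights. An *$S$-walk* is a walk of positive length that starts in $S$ and never returns to $S$. Reversing an $S$-walk that ends at $u\notin S$ gives a random walk from $u$, stopped when it hits $S$. Hence the $S$-walks that end at $u$ have total weight $1$.

For $f\notin S$, a *tail* at $f$ is a walk from $f$, possibly of length zero, that avoids $S$ and never returns to $f$. Let $c_S(f)$ be the total weight of these tails, and put $c_S(f)=0$ for $f\in S$. Splitting at the last visit to $f$ shows that, for $f\notin S$, the $S$-walks that visit $f$ have weight $c_S(f)$. In particular,
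$$1\le c_S(f)\le N\qquad\text{for }f\notin S. \tag{1}$$

The random walk has uniform stationary distribution, so its expected return times equal $|V|$. The expected time to hit a given neighbour is therefore at most $dN$, and the expected time to hit $S$ is at most $dN^2$. By Markov's inequality applied repeatedly, the $S$-walks longer than $L=2dN^2\log_2(64N^2)$ have total weight at most $1/(64N)$.

A *sample of rate $p\le32N$* is drawn as follows. Each *slot* $(x,t,j)\in S\times[L]\times[32N]$ is independently made *active* with probability $p/(32N)$, and is given a uniformly random word of length $t$. An active slot is *alive* if the walk from $x$ along its word is an $S$-walk.

For any family $\mathcal F$ of $S$-walks, the expected number of alive slots whose walk is in $\mathcal F$ lies between $p\mu(\mathcal F)-1/2$ and $p\mu(\mathcal F)$. By independence,
$$\Pr[\text{no alive slot has its walk in }\mathcal F]\le 2e^{-p\mu(\mathcal F)}. \tag{2}$$

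The *loop erasure* of a walk is the path $\gamma_0,\gamma_1,\dots$ in which $\gamma_0$ is the starting vertex, and the step from $\gamma_i$ to $\gamma_{i+1}$ is the step taken after the last visit to $\gamma_i$. An $S$-walk splits into *atoms*. Its $i$-th atom is the step from $\gamma_{i-1}$ to $\gamma_i$, followed by a closed walk $\ell_i$ that ends with the last visit to $\gamma_i$.

Let $S'$ be the union of $S$ and the loop erasures of all alive walks.

### B. Congestion after one sample

**Lemma 3.** *For every vertex $f$, we have $\mathbb E\,c_{S'}(f)\le 2/p$.*

*Proof.* We may assume $f\notin S$. Then $c_{S'}(f)$ is the weight of those tails at $f$, taken with respect to $S$, that contain no vertex of $S'$.

Call an $S$-walk that ends at $f$ a *head*. The heads have total weight $1$. Let $h$ be a head with loop erasure $\gamma_0,\dots,\gamma_m=f$. For a tail $z$, let $a_h(z)$ be the least $i$ such that $z$ visits $\gamma_i$, and let
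$$B_h(z)=\mu\{\text{tails }z' : a_h(z')\ge a_h(z)\}.$$

Appending a tail $z'$ to $h$ does not change the last visit to $\gamma_i$ for $i<a_h(z')$. Hence the loop erasure of $hz'$ contains $\gamma_0,\dots,\gamma_{a_h(z')}$. If $a_h(z')\ge a_h(z)$, it therefore contains a vertex of $z$.

Distinct pairs $(h,z')$ give distinct $S$-walks. By (2) and Jensen's inequality,
$$\Pr[z\text{ avoids }S']\le2\exp\Big(-p\sum_h\mu(h)B_h(z)\Big)\le2\sum_h\mu(h)\,e^{-pB_h(z)}.$$
Fix $h$ and group the tails by decreasing value of $a_h$. If the groups have weights $\mu_1,\mu_2,\dots$, then
$$\sum_z\mu(z)e^{-pB_h(z)}=\sum_j\mu_je^{-p(\mu_1+\dots+\mu_j)}\le\int_0^\infty e^{-ps}\,ds=\frac1p .$$
Averaging over $h$ proves the lemma. ∎

### C. Atoms that visit a given vertex

**Lemma 4.** *Let $f\notin S$. The expected number of atoms of alive walks whose closed walk visits $f$ is at most $(1+\ln(dN^2))\,p\,c_S(f)$.*

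*Proof.* For $U\supseteq S$ and $v\notin U$, let $g_U(v)\ge1$ be the weight of the closed walks at $v$ that avoid $U$. This is the expected number of visits to $v$ before a random walk from $v$ hits $U$, so $g_S(f)\le dN^2$.

Let $\Delta(U)$ be the determinant of the identity minus the transition matrix, restricted to $V\setminus U$. Cramer's rule gives $g_U(v)=\Delta(U\cup\{v\})/\Delta(U)$. Hence, for distinct $v,f\notin U$,
$$\frac{g_{U\cup\{f\}}(v)}{g_U(v)}=\frac{g_{U\cup\{v\}}(f)}{g_U(f)}. \tag{3}$$

Fix a loop erasure $\gamma$, and normalize $\mu$ to a probability measure on the $S$-walks with this loop erasure. The $\ell_i$ are then independent, and $\ell_i$ is a closed walk at $\gamma_i$ that avoids $U_i=S\cup\{\gamma_1,\dots,\gamma_{i-1}\}$.

As long as $f\notin U_{i+1}$, equation (3) shows that $\ell_i$ avoids $f$ with probability $\rho_i=g_{U_{i+1}}(f)/g_{U_i}(f)$. The product $\rho$ of these numbers telescopes, so $\rho\ge1/(dN^2)$. Also $\sum_i(1-\rho_i)\le\ln(1/\rho)$.

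Let $\nu$ be the number of $\ell_i$ that visit $f$. If $f$ lies on $\gamma$, then $\nu\ge1$ always, and $\mathbb E\nu\le1+\ln(1/\rho)$. Otherwise $\Pr[\nu\ge1]=1-\rho$, and
$$\mathbb E\nu\le\ln(1/\rho)\le(1-\rho)(1+\ln(1/\rho)).$$
In both cases $\mathbb E\nu\le(1+\ln(dN^2))\Pr[\nu\ge1]$. Sum over $\gamma$, recall that the $S$-walks visiting $f$ have weight $c_S(f)$, and multiply by $p$. ∎

## V. A Protocol for Port Graphs

In this section we prove Theorem 2. We may assume that $N$ is a large power of two and that $k\le dN$. Fix $F$ and $\iota$ as in Definition 1, and call a step along an edge of $F$ *bad*.

Bob never tries to determine $F$ or $\iota$. Instead, he lists all the ways in which one segment of a known walk could lie in $\Lambda$. There are polynomially many, and Lemmas 1 and 2 only require that a few of them explain Alice's data.

Consider a word of length $m$, and let $v_0,\dots,v_m$ be its walk from the root of $\Gamma$. A *placement* $\pi$ consists of an interval $I\subseteq\{0,\dots,m\}$ and a vertex of $\Lambda$. Starting at this vertex at time $\min I$ and following the word assigns a vertex $\pi(i)\in V(\Lambda)$ to each $i\in I$.

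If the walk has $q$ bad steps, they cut $\{0,\dots,m\}$ into $q+1$ intervals. Each interval has a *true* placement, for which $\pi(i)=\iota(v_i)$, and its vertices $v_i$ lie in one component of $\Gamma-F$. Two true placements, possibly equal, are *linked* if they belong to the same component.

**Lemma 5.** *Suppose both parties know a word of length $N^{O(1)}$ whose walk from the root has at most $q$ bad steps. Then the set of coincidences $\{(i,j):v_i=v_j\}$ can be sent with $O((q+1)^2\log^4N)$ bits.*

*Proof.* For every two placements $\pi,\pi'$, Bob takes the test set $\{(i,j):\pi(i)=\pi'(j)\}$. Since $\iota$ is injective on components, the test sets of the linked pairs have exactly the required union. Apply Lemma 2 with $r=(q+1)^2$. ∎

The parties maintain a subtree $T$ of $\Gamma$ that contains the root. Both know it as a rooted tree with lettered edges. Put $S=V(T)$. The depth-first tour of $T$ has at most $2k$ bad steps, and hence at most $2k+1$ true placements. A slot *starts in* a placement of this tour if the first visit to its starting vertex falls in the placement's interval.

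Let $\beta=Ck\log^2N$ for a large constant $C$. Every sample and every use of a lemma takes fresh coins.

**Encoding.** Initially $T$ is the root. For $p=1/N,\,2/N,\,4/N,\dots,32N$, Alice performs the following round.

1. She draws a sample of rate $p$ from the shared coins. She sends the set of active slots that are not alive, using Lemma 2 with $r=(4k+1)\beta$.
2. She orders the alive slots by the first visit of the tour to their starting vertices, with a fixed rule for ties. She concatenates the words of their loop erasures, each followed by a separator. She sends this string using Lemma 1 with $r=2k+1+5\beta$.
3. She attaches each of these words to $T$ as a new pendant path at its starting vertex. She sends the coincidences on the tour of the enlarged tree, using Lemma 5 with $q=2k+2\beta$. Merging coincident nodes gives a connected subgraph of $\Gamma$ on $S'$. She replaces $T$ by a spanning tree of this subgraph, chosen by a fixed rule.

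After the last round she modifies the tour of $T$ by stepping out and back along every letter at the first visit to each vertex. She sends the coincidences of this walk, using Lemma 5 with $q=6k$.

**Decoding.** Bob follows the same rounds. If a slot starts in $\pi$, its *simulated walk* follows the slot's word in $\Lambda$, from the vertex that $\pi$ assigns to that first visit.

1. For Step 1 he uses two kinds of test sets. The set indexed by $(\pi,\pi')$ consists of the active slots starting in $\pi$ whose simulated walk visits, at a positive time, a vertex assigned by $\pi'$. The set indexed by $(\pi,y,a)$ consists of the active slots starting in $\pi$ whose simulated walk leaves $y\in V(\Lambda)$ by letter $a$.
2. For Step 2 he uses two kinds of reference strings. For each $\pi$, he forms the string of Step 2 from the simulated walks of the alive slots that start in $\pi$. He also takes the word of the loop erasure of every walk in $\Lambda$ that follows a contiguous subword of an alive slot's word.
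3. He decodes the coincidences and updates $T$ as Alice does.

**Lemma 6.** *Suppose that, in some round, at most $\beta$ atoms of alive walks contain a bad step. Then the hypotheses of Lemmas 2, 1 and 5 hold in Steps 1, 2 and 3, respectively.*

*Proof.* For Step 1, let $\mathcal I$ consist of the linked pairs $(\pi,\pi')$, together with the triples $(\pi,\iota(v),a)$ such that $\pi$ is true, $v$ is in the component of $\pi$, and the edge at $v$ with letter $a$ is in $F$. Each true $\pi$ is the first coordinate of at most $4k+1$ indices, so $|\mathcal I|\le(2k+1)(4k+1)\le r$.

Consider an active slot and the true placement in which it starts. Until its first bad step, its walk stays in one component of $\Gamma-F$, and its simulated walk is the image under $\iota$. If there is a bad step, the slot therefore belongs to the test set of a triple in $\mathcal I$. If there is none, injectivity shows that it belongs to no such set, and that it belongs to the test set of a linked pair exactly when its walk returns to $S$.

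Thus $\mathcal I$ covers every active slot that is not alive. An alive slot is covered only if its walk has a bad step. There are at most $\beta$ such slots, and each is covered at most $4k+1$ times.

For Step 2, a walk with no bad step is mapped injectively by $\iota$, so loop erasure gives the same word in $\Gamma$ and in $\Lambda$. A run of consecutive alive slots that have no bad step and start in the same true placement therefore gives a substring of a reference of the first kind. At most $2k+1+\beta$ such runs contain all these slots.

In any other alive walk, a maximal run of atoms without bad steps gives a reference of the second kind, and each remaining atom gives one symbol. Including separators, these walks contribute at most $4\beta$ pieces.

For Step 3, each bad step of a loop erasure lies in its own atom. The enlarged tour traverses each tree edge twice, so it has at most $2k+2\beta$ bad steps. ∎

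*Proof (of Theorem 2).* In every round, each vertex $f$ satisfies $p\,\mathbb E\,c_S(f)\le4$. This follows from (1) in the first round, and from Lemma 3 afterwards.

If an atom contains a bad step, then its closed walk visits one of the at most $2k$ ends of edges of $F$, and this end lies outside $S$. By Lemma 4, the expected number of such atoms over all $O(\log N)$ rounds is $O(k\log^2N)$. For large $C$, the hypothesis of Lemma 6 therefore holds in all rounds with probability at least $9/10$.

By (1) and Lemma 3, the final tree misses a vertex with probability at most $N\cdot2/(32N)=1/16$. If it misses none, the last set of coincidences identifies $s_av$ for every $v$ and $a$. Hence Bob recovers $\Gamma$ with probability at least $3/4$.

There are polynomially many slots, placements, test sets and references, and each round costs $O(k^2\log^8N)$ bits. Alice sends $O(\log N)$ independent copies of the message, together with a fingerprint of $\Gamma$ numbered by breadth-first search from the root. Bob outputs a candidate with this fingerprint. ∎

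## VI. Protocols for Planar Graphs and Bounded Treewidth

In this section we prove Theorem 1. A planar graph can have exponentially many embeddings, so Theorem 2 does not apply directly. We cut $G$ recursively into parts with small boundaries. Bob recognizes the unedited parts by their fingerprints, and receives descriptions of the others.

A vertex set $Z$ of a graph $Q$ is *rigid* if $|Z|\ge4$, every component of $Q-Z$ has at most two neighbours in $Z$, and the *torso* is 3-connected. The torso is $Q[Z]$ with an edge added between the neighbours of each component that has two of them. Note that $Q$ contains a subdivision of the torso. We use the following known facts.

* **(F1)** Every graph has a tree decomposition, computable in polynomial time, in which adjacent bags share at most two vertices and each bag is rigid or has at most three vertices. This is the decomposition into blocks and triconnected components [11], with cycles triangulated. A set of at least four vertices, no two of which are separated by deleting at most two others, lies in a rigid bag. Every rigid set has this property and is itself a bag.
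* **(F2)** A 3-connected planar graph has a unique embedding up to reflection. Its faces are bounded by cycles, and two vertices lie on at most two common faces [12].
* **(F3)** Canonical forms can be computed in polynomial time for planar graphs [13] and for graphs of bounded treewidth [14], also with a bounded number of distinguished vertices. For fixed $w$, a tree decomposition of width $w$ can be found in polynomial time if one exists [15].

In the planar case put $b=3$ and use the decompositions of (F1). In the other case put $b=w+1$ and use those of (F3). A bag is *small* if it has at most $b$ vertices. We identify the vertices of $G$ and $H$ so that there are at most $k$ edits.

### A. Parts and their descriptions

A *part* $P$ of a graph consists of a connected vertex set $C$, its *interior*, and an ordering of the set $Y$ of its outside neighbours, its *boundary*. We require $|Y|\le4b$. As a graph, $P$ consists of $C\cup Y$ and the edges with an end in $C$.

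The *name* of $P$ is the fingerprint of its canonical form, with the boundary vertices distinguished in order. The graphs $G$ and $H$ have $n^{O(1)}$ parts, so with high probability non-isomorphic parts have distinct names. All choices below are made by fixed rules on the canonical form.

Choose a bag $Z$ in a tree decomposition of $P$ as follows. If $|Y|\le3b$, each component of $P-Z$ should contain at most half of $C$. Otherwise, each should contain at most half of $Y$. Such a bag exists by the usual centroid argument.

The *children* of $P$ are the components of $P-(Z\cup Y)$. A component of $P-Z$ has at most $b$ neighbours in $Z$. So in the first case each child has at most $|C|/2$ interior vertices and at most $4b$ boundary vertices. In the second case it has at most $3b$ boundary vertices. Starting from the components of $G$, the recursion therefore has $O(\log n)$ stages. The parts at one stage have disjoint interiors.

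For a tuple $\tau$ of distinct vertices of $Z\cup Y$, the *entry* of $\tau$ is the sorted list of the names of the children with boundary $\tau$. It is followed by a bit that tells whether $\tau$ is an edge of $P$, and by a separator. The *description* of $P$ has one of two forms.

* **If $Z$ is small,** number the vertices of $Z\cup Y$, boundary first. The description gives $|Y|$, $|Z\cup Y|$, and the entries of all subsets of $Z\cup Y$, each in increasing order.
* **Otherwise $Z$ is rigid.** Let $R$ be its torso, and let $\Gamma$ be the flag graph of $R$, with a root. Let $Y^+$ consist of $Y$ and the neighbours of those components of $P-Z$ that meet $Y$. Then $|Y^+|\le36$, and we number its vertices, boundary first. The description gives $\Gamma$, the sizes $|Y|$ and $|Y^+|$, the positions in $R$ of the vertices of $Y^+\cap Z$, and a string of entries.

To form this string, follow the tour of a spanning tree of $\Gamma$, chosen by a fixed rule. Write the entry of each vertex and each edge of $R$ at its first flag, directing the edge away from that flag's vertex. Then append the entries of the subsets of $Y^+$ that are not contained in $Z$.

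In the rigid case, a child whose boundary is contained in $Z$ is a component of $P-Z$, so its boundary is a vertex or an edge of $R$. Any other child has its boundary in $Y^+$. Thus, in both cases, every child and every edge of $P$ inside $Z\cup Y$ is recorded exactly once. The description and the children determine $P$.

### B. Sending one description

Let $P$ be a part of $G$, and suppose that at most $t\ge1$ edits have an end in $C$. A vertex of $P$ is *dirty* if it lies in $Y$ or is an end of an edit. There are $O(t)$ dirty vertices. Every other vertex of $P$ has the same neighbours in $P$ and in $H$.

For every tuple $\tau$ of at most $4b$ vertices, Bob takes as a reference string the sorted list of the names of the parts of $H$ with boundary $\tau$.

**Lemma 7.** *With these references, every entry is a concatenation of $O(t)$ pieces in the sense of Lemma 1.*

*Proof.* If $\tau\subseteq Y$, a child with boundary $\tau$ must have interior $C$, so the entry contains at most one name. If $|\tau|>4b$, it contains none. Otherwise fix $z\in\tau\cap C$. We show that the list in the entry and Bob's list for $\tau$ differ by $O(t)$ insertions and deletions.

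A child with no dirty interior vertex is also a part of $H$, and this accounts for all but $O(t)$ children.

Conversely, let $K$ be a component of $H-\tau$ with neighbourhood $\tau$. Discard the $O(t)$ components that are joined to $z$ by an edit or contain a dirty vertex. Each remaining $K$ contains a vertex of $P$, and is therefore a component of $P-\tau$ with the same incident edges. It is a child unless it meets $Z$.

If $Z$ is small, at most $b$ components meet it. If $Z$ is rigid and $|\tau|\le2$, only one does. If $Z$ is rigid and $|\tau|\ge3$, at most two components have neighbourhood $\tau$, since $P$ has no $K_{3,3}$ minor. ∎

For the rigid case Bob builds a *dictionary* of pairs $(H',Z')$. It contains $(H,Z')$ for every rigid set $Z'$ of $H$.

In addition, he considers every set $Y'$ of at most four vertices, every component $K$ of $H-Y'$, and every graph on $Y'$. He forms $H'$ from this graph and the edges of $H$ with an end in $K$. He includes $(H',Z')$ for every rigid set $Z'\supseteq Y'$ of $H'$ whose torso is planar.

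The dictionary has polynomial size. The vertices and directed edges of its torsos have entries, defined from the components of $H'-Z'$ and the edges of $H'$. Let $\Lambda$ be the disjoint union of their flag graphs and the flag graph of $K_4$, the latter with arbitrary entries.

**Lemma 8.** *If $Z$ is rigid, then $\Gamma$ is $O(t)$-covered by $\Lambda$. Moreover, there is a set $X'$ of $O(t)$ vertices of $R$ such that the covering map preserves the entry of every vertex outside $X'$ and of every directed edge with an end outside $X'$.*

The proof is given in Appendix B.

**Lemma 9.** *Bob can recover the description of $P$ in polynomial time and with high probability from a message that depends only on the description, on $t$ and on the coins. The message has $t^2\log^{O(1)}n$ bits in general, and $O(t\log^2n)$ bits if $Z$ is small.*

*Proof.* The form of the description and its sizes and positions take $O(\log n)$ bits. If $Z$ is small, there are $O(1)$ entries, and Lemmas 7 and 1 apply.

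Otherwise Alice first sends $\Gamma$, using Theorem 2 and Lemma 8. Bob then knows the tour and the times at which entries are written. For each placement of the tour in $\Lambda$, he forms a further reference string by writing, at those times, the entries of the assigned flags.

There are $O(t)$ true placements. There are also $O(t)$ exceptional entries: those of vertices in $X'$, of edges inside $X'$, and of subsets of $Y^+$. Removing them leaves $O(t)$ substrings of the new references. By Lemma 7, the exceptional entries contribute $O(t^2)$ pieces. Lemma 1 completes the proof. ∎

### C. Sending all descriptions

*Proof (of Theorem 1).* The sorted lists of the names of the components of $G$ and $H$ differ by $O(k)$ insertions and deletions. Alice sends her list by Lemma 1.

Suppose that Bob knows the set of names that occur at some stage. Both parties sort this set. Bob looks up each name among the parts of $H$, and computes its description if he finds it.

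For every other name, fix a part at this stage with that name, and let $t$ be the number of edits with an end in its interior. Then $1\le t\le k$, since an unedited part would have been found. The interiors are disjoint, so these values of $t$ sum to at most $2k$.

For $i=0,\dots,\lceil\log_2k\rceil$, Alice computes for every name the message of Lemma 9 with parameter $2^i$. She appends a fingerprint of the description and pads to a common length. She sends Reed–Solomon checks that correct $\lfloor4k/2^i\rfloor$ erasures in this vector of messages.

Bob processes $i$ in increasing order. He can compute the message of each description that he already knows. The others have $t>2^{i-1}$, so there are at most $4k/2^i$ of them, and he recovers their messages from the checks. He decodes each message and accepts the result if its fingerprint matches. This succeeds for all names with $t\le2^i$.

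At the end he knows all descriptions at this stage, and hence all names at the next stage. After the last stage he assembles $G$.

In the planar case a stage costs
$$\sum_i\frac{4k}{2^i}\cdot4^i\log^{O(1)}n=k^2\log^{O(1)}n$$
bits. For bounded treewidth every bag is small, and a stage costs $\sum_i(4k/2^i)\,O(2^i\log^2n)=O(k\log^3n)$ bits. There are $O(\log n)$ stages. Only polynomially many failure events arise, and each can be given probability $n^{-c}$ for an arbitrary constant $c$. ∎

## VII. Conclusions and Future Work

Planar graphs, graphs of bounded treewidth and connected port graphs can all be reconciled in polynomial time with one message of $\mathrm{poly}(k,\log n)$ bits. For bounded treewidth the length is optimal up to logarithmic factors.

For planar graphs and port graphs, a factor of about $k$ remains between our upper bound and the lower bound. It comes mainly from learning pairs of placements separately, and we do not know whether it is necessary. The polynomial running times have large exponents, which we have not tried to reduce. It would also be interesting to remove the shared randomness, and to treat all proper minor-closed classes.

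## Appendix A: Proofs of Lemmas 1 and 2

*Proof (of Lemma 1).* At level $j$, cut Alice's string into consecutive blocks of length $2^j$, the last possibly shorter. She sends the length and the fingerprint of the whole string. For each lower level, she sends checks that correct $2r$ erasures in the vector of block fingerprints.

Suppose Bob knows the fingerprints at level $j$. He looks them up among the single symbols and the substrings of his references. He finds every block that lies inside one piece, and hence all but at most $r-1$ blocks. So he can compute all but $2r$ fingerprints at level $j-1$, and he recovers the rest from the checks. At level $0$ he finds every block. Only $M^{O(1)}$ strings are fingerprinted, so with high probability there is no collision. ∎

*Proof (of Lemma 2).* By [5], there is a polynomial-time sketch of $A$ with $O(\log^3M)$ bits and the following property. Given any set $B$ that is independent of the sketch's coins, Bob finds an element of $A\triangle B$ or learns that $A=B$, except with probability $M^{-c}$. Alice sends $O(r\log M)$ independent sketches.

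Bob keeps weights $\theta_1,\dots,\theta_M$, initially all equal to $1$, and forms a guess $B$. An element returned by an earlier sketch is given its correct status. Any other element $u$ is put in $B$ exactly when $\sum_{i:u\in A_i}\theta_i\ge M$.

He applies the next sketch to $B$, and stops if $A=B$. If it returns $u\in A\setminus B$, he doubles the weights of the sets containing $u$. If it returns $u\in B\setminus A$, he halves them.

No weight reaches $2M$, so $\sum_{i\in\mathcal I}\log_2\theta_i\le r\log_2(2M)$ at all times. Each doubling step raises this sum by at least $1$. No element is returned twice, so all halving steps together lower it by at most $\sum_{i\in\mathcal I}|A_i\setminus A|\le r$. Hence there are $O(r\log M)$ doubling steps.

The total weight starts at $M$ and stays positive. It rises by less than $M$ in a doubling step, and falls by at least $M/2$ in a halving step. Hence there are also $O(r\log M)$ halving steps. ∎

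## Appendix B: Proof of Lemma 8

Let $X\subseteq Z$ consist of the dirty vertices of $Z$ and the neighbours of those components of $P-Z$ that contain a dirty vertex. Add vertices if necessary so that $|X|\ge3$. Then $|X|=O(t)$.

Call a component of $P-Z$ *clean* if it contains no dirty vertex. A clean component is also a component of $H-Z$, with the same incident edges. Each vertex of $Z\setminus X$ has the same neighbours in $P$ and $H$, and all components adjacent to it are clean.

Let $J$ be $R$ without the edges that have both ends in $X$. Every edge of $J$ is an edge of $H$ or is realized by a path through its own clean component. Hence $H$ contains a subdivision of $J$.

**Step 1: choosing $X'$.** Take a tree decomposition of $J$ as in (F1). For each vertex of $X$, mark one bag containing it. Let $T_0$ be the smallest subtree containing the marked bags, and also mark its nodes of degree at least three. The number of marked nodes and their total degree in $T_0$ are $O(t)$.

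Every vertex of $J$ lies in a bag of $T_0$. Otherwise, at most two vertices would separate it from the rest of $X$ in $J$. They would also do so in $R$, which differs from $J$ only inside $X$. This is impossible because $R$ is 3-connected and $|X|\ge3$. So $T_0$ is itself a tree decomposition of $J$.

Let $X'$ be the union of $X$, the marked bags with at most three vertices, and the intersections of marked bags with their neighbours in $T_0$. Then $|X'|=O(t)$, and every vertex of $X'$ lies in a marked bag.

Let $D$ be a component of $R-X'=J-X'$, and let $Y'$ be its neighbourhood in $R$. The bags meeting $D$ form a subtree of $T_0$ with no edge at a marked node. There are therefore two cases.

* **(a)** Only one bag $Z_0$ meets $D$, and it is marked. Then it is rigid in $J$ and contains $D\cup Y'$.
* **(b)** The bags meeting $D$ lie on a path of unmarked nodes between two marked nodes. Then $Y'$ is contained in the intersections at the two ends of this path, so $|Y'|\le4$. Also $|Y'|\ge3$, by 3-connectivity.

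**Step 2: finding $D$ in the dictionary.** We claim that some torso $R_D$ in the dictionary contains $D\cup Y'$ and has the following property, after a reflection if necessary. Each $v\in D$ has the same neighbours in $R_D$ as in $R$, in the same cyclic order, and $v$ and its edges have the same entries.

*Case (a).* Let $R_0$ be the torso of $Z_0$ in $J$. Each $v\in D$ has the same neighbours in $R_0$ as in $R$. Both $R$ and $H$ contain subdivisions of $R_0$ with branch vertices $Z_0$. By (F1), $Z_0$ lies in a rigid set $Z'$ of $H$. Let $R_D$ be its torso.

A clean component adjacent to $v\in D$ has at most two neighbours, all in $Z_0$. It contains no vertex of $Z'$, since its neighbours would separate such a vertex from another vertex of $Z_0$. Hence it is a component of $H-Z'$. All other neighbours of $v$ in $H$ lie in $Z_0$. So $v$ has the same neighbours and entries in $R_D$ as in $R$.

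In the subdivision of $R_0$ in $H$, replace each excursion outside $Z'$ by the corresponding torso edge. This gives a subdivision of $R_0$ in $R_D$ in which the edges at $D$ are not subdivided. By (F2), the embeddings of $R$ and $R_D$ induce the same embedding of $R_0$ up to reflection. This proves the claim in case (a).

*Case (b).* Let $Q$ be the plane subgraph of $R$ formed by the edges with an end in $D$. No vertex of $Y'$ is a cut vertex of $Q$, so each appears at most once on the boundary walk of any face of $Q$. Inside each face, join the cyclically consecutive vertices of $Y'$ by edges, and keep only one edge from each parallel class. Call the resulting plane graph $R_D$.

To see that $R_D$ is 3-connected, delete two of its vertices. If both lie in $Y'$, the rest is connected through $D$. Otherwise, join any two remaining vertices by a path in $R$ that avoids the deleted pair. Each excursion of this path outside $Q$ runs through one face of $Q$, between two vertices of $Y'$. At most one vertex of $Y'$ was deleted, so the edges added for that face still connect these two vertices.

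Let $K$ consist of $D$ and the clean components adjacent to it. Then $K$ is a component of $H-Y'$. Together with the added edges on $Y'$, it gives a graph $H'$ in which $D\cup Y'$ is rigid with torso $R_D$. Thus $R_D$ is in the dictionary, with the required entries. By (F2), its embedding is the one just constructed, up to reflection. This proves the claim in case (b).

**Step 3: the covering map.** Call a face of $R$ *special* if it contains at least two vertices of $X'$. Let $F$ consist of the following edges of $\Gamma$:

* all edges at flags whose edge of $R$ has both ends in $X'$;
* for each $x\in X'$ and each special face containing $x$, the edge between the two flags with this vertex and this face.

By planarity, there are $O(t)$ edges of the first kind. For the second kind, join the cyclically consecutive vertices of $X'$ inside each special face. This gives a plane multigraph on $X'$ with one edge for each incidence being counted. By (F2), its multiplicities are at most four. Hence $|F|=O(t)$.

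The flags of edges inside $X'$ are isolated in $\Gamma-F$, and we map them arbitrarily. Every other flag lies on an edge that meets exactly one component $D$ of $R-X'$. We map it to the flag of $R_D$ with the same vertex, the same edge, and the same side of that edge.

For each $D$ this map is injective, and it preserves the entries required by the lemma. It commutes with changing the vertex and with changing the face. By Step 2, it also commutes with changing the edge at a vertex of $D$.

It remains to consider changing the edge at a vertex $x\in X'$, in a face that is not special. This face has boundary $x,v_1,\dots,v_m,x$, where all $v_i$ lie in one component $D$. The cyclic orders at the $v_i$ agree in $R$ and $R_D$. So the corresponding face of $R_D$ follows the same vertices and returns to $x$. Since that face is bounded by a cycle, it closes there, and the map commutes with this change as well.

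Consequently, every component of $\Gamma-F$ is a single flag or belongs to a single $D$, and the map satisfies Definition 1. ∎
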